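\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\PD}{\mathsf{PD}(1)}

\title{Directed Spatial Permutations via a Single Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hammond and Helmuth proved that the large cycles of directed spatial
  permutations on asymmetric tori follow the Poisson--Dirichlet law
  with parameter one. We give a short and elementary proof. We follow
  two orbits until they meet, and exchange their futures by a
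  measure-preserving change to one edge. This shows that the
  permutation induced on finitely many random points is asymptotically
  uniform, which identifies the limit. The proof needs neither
  concentration of the number of contacts between cycles nor any
  result on split-merge dynamics.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{random spatial permutation} is a random permutation whose law
reflects an underlying geometry. Such models arise in representations
of Bose gases and quantum magnets~\cite{Toth,GUW}. When they have
macroscopic cycles, the lengths of these cycles are often expected to
forget the geometry and to follow $\PD$, the law that governs uniform
permutations. Schramm~\cite{Schramm} proved this for random
transpositions on the complete graph. Poisson--Dirichlet limits are
also known for models related to the ideal Bose gas~\cite{BU} and for
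Mallows permutations~\cite{GP,Zhong}. On lattices even the existence
of long cycles is a hard problem; see~\cite{ES} for the interchange
process in five or more dimensions.

The usual explanation for $\PD$ is that it is the only invariant law
of the uniform split-merge chain~\cite{DMZZ}. Hammond and
Helmuth~\cite{HH} turned this explanation into a proof for a directed
model on two-dimensional tori. They cut the cycles into mesoscopic
pieces and show that the number of contacts between any two pieces is
concentrated. They deduce that Glauber dynamics acts on the cycles
approximately as the split-merge chain does, and then apply Schramm's
growth and coupling arguments.

This paper gives a direct proof of their theorem. In place of counting
all contacts between two pieces of cycles, we find one contact and use
it once.

\subsection{The Model and the Theorem}
\label{sec:model}

Write $\Z_m=\Z/m\Z$ and $\T_{n,m}=\Z_n\times\Z_m$, and fix $0<a<1/2$.
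Attach independent variables $\phi_{(i,j)}$ to the points of
$\T_{n,m}$, equal to $-1,0,1$ with probabilities $a,1-2a,a$. The
\emph{directed spatial permutation} is the map
\begin{equation*}
  \Phi(i,j)=(i+1,\;j+1+\phi_{(i,j)}),
\end{equation*}
conditioned to be a bijection of $\T_{n,m}$.

\begin{definition}
  For a permutation $\pi$ of $N$ points, the \emph{cycle structure}
  $\cX(\pi)$ is the sequence of its cycle lengths, divided by $N$,
  sorted in non-increasing order and padded with zeros.
\end{definition}

Cycle structures lie in the space $\Delta$ of non-negative,
non-increasing sequences with sum one. We give $\Delta$ the supremum
metric. It induces the product topology, since the $j$th entry of a
sequence in $\Delta$ is at most $1/j$. The law $\PD$ on $\Delta$ is
obtained by sorting the numbers $U_j\prod_{i<j}(1-U_i)$, $j\geq 1$,
where the $U_j$ are independent and uniform on $[0,1]$.

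\begin{theorem}
  \label{thm:main}
  Fix $0<a<1/2$. Let $n=m+C$, where the integer $C=C(m)$ satisfies
  \begin{equation}
    \label{eq:range}
    C\geq 15\sqrt{m\log m}\qquad\text{and}\qquad C=o(m^{2/3}).
  \end{equation}
  Then $\cX(\Phi)$ converges weakly to $\PD$ as $m\to\infty$.
\end{theorem}

The main theorem of~\cite{HH} is the case
$C=\lceil C'\sqrt{m\log m}\,\rceil$ with $C'$ a sufficiently large
absolute constant. Theorem~\ref{thm:main} gives it for every
$C'\geq 15$.

\subsection{Heuristics and Proof Outline}
\label{sec:sketch}

\subsubsection{Sampling Heuristic for Poisson--Dirichlet}

Sample $k$ random points, and send each to the next sampled point on
its cycle. This defines a permutation $\rho\in\cS_k$, and for large
$k$ its cycle structure is close to the original one. Suppose the
orbits of two sampled points touch before either has reached another
sampled point. Exchanging the two orbits where they touch multiplies
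$\rho$ by a transposition. If this can almost always be done, by a map
that preserves the law of the model, then $\rho$ must be almost
uniform.

\subsubsection{Proof Outline}

There are three steps.

\textbf{Columns.} Section~\ref{sec:columns} writes the return map of
$\Phi$ to a column as a product of $n$ independent random matchings of
$\Z_m$, followed by a rotation by $C$. It identifies edges, called
switches, that are as likely to be present as absent.

\textbf{Finding a switch.} Section~\ref{sec:pursuit} follows two
orbits, holding one back whenever it is well ahead of the other. The
rotation keeps carrying them into unexplored territory, so modulo $C$
their difference behaves like a random walk. They therefore meet at a
switch soon after one has caught up with the other.

\textbf{Using the switch.} Section~\ref{sec:switch} shows that
toggling this switch is a measure-preserving involution, and carries
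out the heuristic above.

\subsubsection{Relation to Earlier Work}

Several ingredients come from~\cite{HH}: the description of a column
(given there as a hard-core model), the separation of successive
passes around the torus, and the rewiring of cycles at a contact. Our
rule for advancing two orbits is a variant of the exploration
in~\cite[Section~4.3.1]{HH}. We prove what we need about these
ingredients, and use no result of~\cite{HH}.

Exchanging two paths at their first meeting is a classical
device~\cite{KM}. Recovering a random partition from finite samples
goes back to Kingman~\cite{KingmanPartitions}, and induced
permutations underlie the theory of virtual permutations~\cite{KOV}.
Gladkich and Peled~\cite[Section~4.5]{GP} also reach $\PD$ by finding
a smaller uniform permutation inside a spatial one. Our contribution
is to combine sampling with a first-meeting involution. This replaces
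both the concentration of contacts and the dynamical part
of~\cite{HH}.

\subsection{Future Directions}

The lower bound in~\eqref{eq:range} keeps successive passes of an
orbit apart. The upper bound lets two orbits meet before they wrap
around into explored territory. Without these bounds our exploration
would interact with its own past, and the proof says nothing about,
for example, $n=m$. On the other hand, Section~\ref{sec:switch} uses
almost no geometry. It may be useful in other models where two typical
orbits can be exchanged after covering a vanishing fraction of the
space.

\subsection{Conventions and Notation}

Throughout, $m$ is large and~\eqref{eq:range} holds. Implicit
constants may depend on $a$. Permutations compose from right to left,
and $(u\;v)$ is a transposition. We view $\Z_m$ as a cycle graph with
edges $\{h,h+1\}$. Two classical facts are used without proof.
\begin{enumerate}
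\item[(A)] If $\pi_k$ is uniform on the symmetric group $\cS_k$, then
  $\cX(\pi_k)$ converges weakly to $\PD$ as
  $k\to\infty$~\cite{Kingman,VS}.
\item[(B)] If $S_j$ are the partial sums of independent mean-zero
  variables with values in $[-1,1]$, then
  $\P[\max_{j\leq n}|S_j|\geq t]\leq 2e^{-t^2/(2n)}$ for all
  $t>0$~\cite{Hoeffding}.
\end{enumerate}

\section{The law of a column}
\label{sec:columns}

This section reduces $\Phi$ to a permutation of $\Z_m$ and collects
the estimates we need for a single column.

\subsection{The return map}

For $0\leq i<n$ and $h\in\Z_m$, put $M_i(h)=h+\phi_{(i,h+i)}$. Then
$\Phi(i,h+i)=(i+1,M_i(h)+i+1)$, so $\Phi$ is a bijection exactly when
each $M_i$ is. Hence the $M_i$ remain independent and identically
distributed after the conditioning. As $n\equiv C$ modulo $m$, we have
$\Phi^n(0,h)=(0,\sigma(h))$, where
\begin{equation}
  \label{eq:sigma}
  \sigma(h)=M_{n-1}\cdots M_0(h)+C.
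\end{equation}
Every cycle of $\Phi$ visits column $0$ once in every $n$ steps.
Therefore $\cX(\Phi)=\cX(\sigma)$.

A \emph{matching} is a set of disjoint edges of $\Z_m$. We identify it
with the permutation that exchanges the endpoints of each of its
edges. Set
\begin{equation*}
  \lambda=\frac{a^2}{(1-2a)^2},\qquad q=\frac{\lambda}{1+\lambda}\in(0,1).
\end{equation*}

\begin{lemma}
  \label{lem:matching}
  With probability $1-o(1)$, every $M_i$ is a matching. Given this
  event the $M_i$ are independent, and a matching with $r$ edges has
  probability proportional to $\lambda^r$.
\end{lemma}
\begin{proof}
  A cycle of $M_i$ of length at least three traces a cycle in the
  graph $\Z_m$, and so covers all of it. Thus $M_i$ is a matching or a
  rotation by $\pm1$. Before conditioning, a matching with $r$ edges
  has probability $a^{2r}(1-2a)^{m-2r}=(1-2a)^m\lambda^r$, which gives
  the second claim. The subsets of one fixed matching with
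  $\lfloor m/2\rfloor$ edges have total probability
  $(1-2a)^m(1+\lambda)^{\lfloor m/2\rfloor}$, while the two rotations
  have total probability $2(1-2a)^m\lambda^{m/2}$. So after
  conditioning, a rotation occurs in some column with probability
  $O(nq^{m/2})$.
\end{proof}

\begin{remark}
  From now on we condition on all the $M_i$ being matchings. By
  Lemma~\ref{lem:matching} this does not affect
  Theorem~\ref{thm:main}.
\end{remark}

\subsection{Switches}
\label{sec:switches}

The \emph{state} of an edge in column $i$ is \emph{occupied} if the
edge belongs to $M_i$, and \emph{vacant} otherwise. An edge is
\emph{free} if its two neighbouring edges are vacant. Given the states
of all other edges, an edge is occupied with probability $q$ if it is
free, and is vacant otherwise. In particular, it is always vacant with
conditional probability at least $1-q$.

We make the two states symmetric by adding some randomness. Given the
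matchings, independently \emph{mark} each occupied edge with
probability $1-q$ and each vacant edge with probability $q$. A
\emph{configuration} $\omega$ records all states and marks.

\begin{definition}
  A \emph{switch} is an edge that is both free and marked. To
  \emph{toggle} a switch is to change its state, leaving all marks and
  all other states as they are.
\end{definition}

A toggled switch is still a switch. Since $\lambda(1-q)=q$, toggling a
switch does not change the probability of a configuration.

\subsection{Estimates away from revealed edges}

Put $c=q(1-q)^3$ and $w=\lfloor C/6\rfloor$. Consider one column, and
let $\xi(u)\in\{-1,0,1\}$ be the displacement of $u$ under its
matching.

\begin{lemma}
  \label{lem:fresh}
  Let $\P'$ be the law of the column given the states and marks of a
  fixed set $R$ of edges. Call $u\in\Z_m$ \emph{fresh} if no edge of
  $R$ has an endpoint within distance $w$ of $u$. If $u$ is fresh,
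  then
  \begin{enumerate}
  \item $\P'[\{u,u+1\}\text{ is a switch}]\geq c$;
  \item $\P'[\xi(u)\neq0]\geq c$, and $\P'[\xi(u)\neq\xi(v)]\geq c$
    for every fresh $v\neq u$;
  \item $|\E'\xi(u)|\leq e^{-cw}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Under $\P'$, the matchings with the prescribed states on $R$ keep
  their weights $\lambda^r$, and edges outside $R$ are marked by the
  original rule.

  (1) The edge is free with probability at least $(1-q)^2$. Given
  this, it is marked with probability $2q(1-q)$.

  (2) With probability at least $(1-q)^3$, the edge $\{v-1,v\}$ and
  the two neighbours of $\{u-1,u\}$ are vacant. Given this,
  $\{u-1,u\}$ is occupied with probability $q$, and then
  $\xi(u)=-1<\xi(v)$. Omitting the edge $\{v-1,v\}$ gives the first
  bound.

  (3) Call $r\in\{1,\dots,w\}$ a \emph{cut} if $\{u-r-1,u-r\}$ and
  $\{u+r,u+r+1\}$ are both vacant. If there is a cut, let $r$ be the
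  smallest one, and reflect the part of the matching inside
  $[u-r,u+r]$ about $u$. This preserves the set of cuts, the number of
  occupied edges and the states on $R$. It is therefore a
  weight-preserving involution, and it changes the sign of $\xi(u)$.
  Hence $|\E'\xi(u)|\leq\P'[\text{there is no cut}]$. The $w$ pairs of
  edges above are disjoint and lie outside $R$, so this probability is
  at most $(1-(1-q)^2)^w\leq e^{-cw}$.
\end{proof}

\section{Finding a switch: the pursuit}
\label{sec:pursuit}

This section shows that two orbits of $\sigma$ can be brought together
at a switch within $O(m/C)$ iterations, unless one runs into the
other.

\subsection{Definition of the pursuit}

Extend the marked matchings periodically from $\Z_m$ to $\Z$. Place
two tokens at integers $x<y\leq x+m/2$, and let $g$ denote their
current distance in $\Z$. The \emph{pursuit} from $(x,y)$ repeats the
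following \emph{round} until it stops.
\begin{enumerate}
\item[(R1)] If the tokens coincide, stop with a \emph{collision}.
  Otherwise, if a token is above $x+3m/4$, stop with a
  \emph{time-out}.
\item[(R2)] If $g\leq C/2$, the round is \emph{joint} and both tokens
  are \emph{active}. Otherwise the round is \emph{solo} and only the
  lower token is active.
\item[(R3)] For $i=0,\dots,n-1$, perform the following \emph{step}.
  Read the states and marks of the edges of column $i$ incident to
  active tokens. If the round is joint and the tokens are the
  endpoints of a switch in this column, stop with a \emph{success}.
  Otherwise apply $M_i$ to each active token. If a token is now more
  than $C/10$ from where it began the round, stop with an
  \emph{escape}.
\item[(R4)] Add $C$ to the position of each active token.
\end{enumerate}
By~\eqref{eq:sigma}, a completed round applies $\sigma$ to each active
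token, modulo $m$. The test for success involves only the edges just
read, so the course of the pursuit is determined by what it reads.

\subsection{Geometry of the pursuit}

Let $L=2m/C$, and call a round \emph{close} if it begins with
$g\leq0.7C$. The next lemma is deterministic.

\begin{lemma}
  \label{lem:geometry}
  The pursuit has the following properties.
  \begin{enumerate}
  \item At most $L$ rounds are completed.
  \item Positions at which active tokens read edges in different
    rounds are at distance at least $C/5$ in $\Z_m$.
  \item Every round after a close round is close. Each step of a close
    round begins with $1\leq g\leq0.8C$, and with $g>0.4C$ if the
    round is solo. In a close round, \textup{(R4)} does not change
    $g(C-g)$.
  \item A time-out is preceded by at least $m/(5C)$ completed close
    rounds.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A completed round raises each active token by between $0.9C$ and
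  $1.1C$. Let $\ell\leq h$ be the lowest and highest starting
  positions of the active tokens in a round. After the round, both
  tokens are at or above $h+0.4C$. For a joint round this holds as
  $h\leq\ell+0.5C$. For a solo round it holds as $h=\ell$ and the
  inactive token is above $h+0.5C$.

  Thus $\ell$ increases by at least $0.4C$ per round, and (R1) gives
  (1). Moreover, the intervals $[\ell-0.1C,h+0.1C]$ of different
  rounds are at least $C/5$ apart in $\Z$. They all lie in
  $[x-0.1C,\,x+3m/4+0.1C]$, whose length is less than $m-C/5$. This
  gives (2).

  A joint round keeps $g\leq0.7C$, and keeps $g\geq1$ because each
  $M_i$ is injective. In such a round (R4) does not change $g$. A
  close solo round begins with $0.5C<g\leq0.7C$. During (R3) its
  active token remains the lower one, with $0.4C<g\leq0.8C$, unless it
  escapes. Then (R4) replaces $g$ by $C-g<0.6C$. This gives (3).

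  Until the first close round, the token at $y$ stays where it is. The
  other token begins each of those rounds below $y-0.7C$, and so ends
  it below $y+0.4C\leq x+m/2+0.4C$. Passing $x+3m/4$ then takes at
  least $(m/4-0.4C)/(1.1C)\geq m/(5C)$ further rounds, all of them
  close. This gives (4).
\end{proof}

\subsection{Escapes and time-outs are unlikely}

\begin{proposition}
  \label{prop:pursuit}
  Uniformly in $x$ and $y$, the pursuit ends with a success or a
  collision with probability $1-o(1)$.
\end{proposition}
\begin{proof}
  \textbf{Escapes.} The columns are independent, and their law is
  invariant under rotations and reflections of $\Z_m$. For fixed $h$,
  the sequence $M_{j-1}\cdots M_0(h)-h$, $0\leq j\leq n$, is therefore
  a random walk with independent symmetric increments in $\{-1,0,1\}$.
  An escape requires one of these $m$ walks to leave $[-C/10,C/10]$.
  By (B) and~\eqref{eq:range},
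  \begin{equation*}
    \P[\text{escape}]\leq 2m\,e^{-C^2/(200n)}\leq 2m^{-1/8+o(1)}.
  \end{equation*}

  \textbf{Time-outs.} Among the steps of close rounds, let $N_1$ count
  those that begin with $g=1$, and let $N_2$ count those that begin
  with $g\geq2$. We bound their means by following
  \begin{equation*}
    F=g(C-g).
  \end{equation*}
  Condition on the history of the pursuit before one of these steps.
  This prescribes the states and marks of a fixed set of edges. Those
  in the current column were read in earlier rounds. Since $C/5-1>w$,
  Lemma~\ref{lem:geometry}(2) shows that the active tokens are fresh.
  As the columns are independent, Lemma~\ref{lem:fresh} applies.

  Suppose $g=1$. Then the round is joint, and the step is a success
  with conditional probability at least $c$. There is at most one
  success, so $\E N_1\leq1/c$. The step ends with $g\leq3$, and so
  increases $F$ by at most $3C$.

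  Suppose $g\geq2$, with the tokens at $u<v$. The step replaces $g$ by
  $g+D$, where $D=\xi(v)-\xi(u)$ in a joint round and $D=-\xi(u)$ in a
  solo round. It changes $F$ by $(C-2g)D-D^2$, and $|C-2g|\leq C$. By
  parts (2) and (3) of Lemma~\ref{lem:fresh}, the conditional mean of
  this change is at most $2Ce^{-cw}-c\leq-c/2$.

  By Lemma~\ref{lem:geometry}(3), the changes of $F$ over all these
  steps telescope, and $0\leq F\leq C^2/4$ before and after each of
  them. Their sum is thus at least $-C^2/4$. The number of steps is
  bounded, so we may take expectations to get
  \begin{equation*}
    -\frac{C^2}{4}\leq 3C\,\E N_1-\frac c2\,\E N_2 .
  \end{equation*}
  Hence $\E[N_1+N_2]=O(C^2)$. By Lemma~\ref{lem:geometry}(4), a
  time-out forces $N_1+N_2\geq nm/(5C)$. Markov's inequality
  and~\eqref{eq:range} now give
  $\P[\text{time-out}]=O(C^3/m^2)=o(1)$.
\end{proof}

\section{Switching and sampling}
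\label{sec:switch}

This section turns a successful pursuit into a symmetry of the model,
and deduces Theorem~\ref{thm:main}.

\subsection{The involution}

Fix $x<y\leq x+m/2$. If the pursuit from $(x,y)$ succeeds in the
configuration $\omega$, define $T\omega$ by toggling the switch at
which it stops. Otherwise set $T\omega=\omega$. Write $\sigma$ and
$\sigma'$ for the return maps of $\omega$ and $T\omega$.

\begin{lemma}
  \label{lem:involution}
  The map $T$ preserves the law of $\omega$. If the pursuit succeeds,
  then $\sigma'=\sigma\circ(u\;v)$, where $u=\sigma^r(x)$ and
  $v=\sigma^s(y)$ in $\Z_m$ for some $0\leq r,s\leq L$.
\end{lemma}
\begin{proof}
  Suppose the pursuit succeeds at the edge $e$ of column $i$. Earlier
  steps of the last round read other columns. Earlier rounds did not
  read $e$, by Lemma~\ref{lem:geometry}(2). The pursuit in $T\omega$
  therefore follows the same course up to this step. There it finds
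  that $e$ is still a switch, and stops. So $T$ is an involution. Each
  configuration has the same probability as its image by
  Section~\ref{sec:switches}, and hence $T$ preserves the law.

  Let $u$ and $v$ be the positions, at the start of the last round, of
  the tokens that began at $x$ and $y$. They have the stated form by
  Lemma~\ref{lem:geometry}(1). With $W=M_{i-1}\cdots M_0$ we have
  $e=\{Wu,Wv\}$, and toggling $e$ replaces $M_i$ by
  $M_i\circ(Wu\;\,Wv)$. Since $(Wu\;\,Wv)\circ W=W\circ(u\;v)$, the
  claim follows from~\eqref{eq:sigma}.
\end{proof}

\subsection{The induced permutation}

Fix $k\geq2$. Sample $x_1,\dots,x_k$ uniformly from $\Z_m$ without
replacement, independently of $\omega$. Define $\rho\in\cS_k$ by
letting $x_{\rho(j)}$ be the first sampled point in the sequence
$\sigma(x_j),\sigma^2(x_j),\dots$. The \emph{arc} $A_j$ consists of
$x_j$ and the terms of this sequence before $x_{\rho(j)}$. The $k$
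arcs are disjoint.

\begin{proposition}
  \label{prop:uniform}
  As $m\to\infty$, the law of $\rho$ converges to the uniform law on
  $\cS_k$.
\end{proposition}
\begin{proof}
  Represent $x_1$ and $x_2$, in some order, by integers
  $x<y\leq x+m/2$ that depend only on $x_1$ and $x_2$. Let $T$ be the
  corresponding involution, and let $\rho'$ be the permutation that
  $\sigma'$ induces on the same sample. Applying
  Lemma~\ref{lem:involution} conditionally on the sample shows that
  $\rho'$ has the same law as $\rho$.

  Call the sample \emph{spread} if $\sigma^t(x_i)\neq x_j$ for all
  $i\neq j$ and $0\leq t\leq L$. Given $\sigma$ and $x_i$, the point
  $x_j$ is uniform on the other $m-1$ points. So the sample is spread
  with probability at least $1-k^2L/(m-1)=1-o(1)$. A collision means
  that $\sigma^r(x_1)=\sigma^s(x_2)$ for some $0\leq r,s\leq L$, which
  is impossible for a spread sample. By
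  Proposition~\ref{prop:pursuit}, with probability $1-o(1)$ the sample
  is spread and the pursuit succeeds.

  On this event, Lemma~\ref{lem:involution} gives
  $\sigma'=\sigma\circ(u\;v)$ for some $u\in A_1$ and $v\in A_2$. The
  $\sigma'$-orbit of $x_1$ follows $A_1$ up to $u$, continues along
  the part of $A_2$ after $v$, and arrives at $x_{\rho(2)}$. In the
  same way the orbit of $x_2$ arrives at $x_{\rho(1)}$. The other arcs
  are unchanged. Thus $\rho'=\rho\circ(1\;2)$ with probability
  $1-o(1)$.

  The same argument applies to any two indices. For every
  $\pi\in\cS_k$ and every transposition $\tau$ we obtain
  $\P[\rho=\pi]=\P[\rho=\pi\tau]+o(1)$. Transpositions generate
  $\cS_k$, so these $k!$ probabilities all agree up to $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For a cycle $\gamma$ of $\sigma$, let $K_\gamma$ be the number of
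  sampled points in $\gamma$. The non-zero $K_\gamma$ are the cycle
  lengths of $\rho$. Given $\sigma$, the variable $K_\gamma$ is
  hypergeometric, with mean $k|\gamma|/m$ and variance at most
  $k|\gamma|/m$. Sorting two sequences does not increase their
  distance in the supremum metric, so
  \begin{equation*}
    \E\,\|\cX(\rho)-\cX(\sigma)\|_\infty^2
    \leq\E\sum_\gamma\Big(\frac{K_\gamma}{k}-\frac{|\gamma|}{m}\Big)^2
    \leq\frac1k .
  \end{equation*}
  Let $f\colon\Delta\to\mathbb R$ be bounded and $1$-Lipschitz, and
  let $\pi_k$ be uniform on $\cS_k$. Since $\cX(\Phi)=\cX(\sigma)$,
  this bound and Proposition~\ref{prop:uniform} give
  \begin{equation*}
    \limsup_{m\to\infty}\big|\E f(\cX(\Phi))-\E f(\cX(\pi_k))\big|
    \leq k^{-1/2}.
  \end{equation*}
  Letting $k\to\infty$ and applying (A) proves the theorem.
\end{proof}

\end{document}
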